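\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{natbib}
\usepackage[margin=2cm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\X}{{\bf X}}
\newcommand{\Z}{{\bf Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{An elementary proof of the optimality of Neyman allocation\\ for personalized treatment rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the design of a two-armed clinical trial whose aim is to learn which treatment suits a patient with given covariates. Azriel, Rinott and Posch showed that, under a linear model in each arm, allocation in proportion to the error standard deviations minimizes the regret up to a term of order $n^{-3/2+\eta}$, for any $\eta>0$. We give a short, self-contained proof. Averaged over the future patient, the loss is a locally Lipschitz function of the estimation error. Taylor's formula and fourth moments then replace the Berry--Esseen theorem and all concentration inequalities. The proof turns $n^{\eta}$ into $\log n$, and the underlying approximation holds for any number of treatments and covariates. We also show that one constant serves all designs when the optimal regret is of order $1/n$, and that this can fail otherwise.
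\end{abstract}

\section{Introduction}

We consider a trial in which $n$ subjects are randomized between two treatments, with probabilities that may depend on their covariates. A linear regression is fitted in each arm, and a future patient receives the treatment with the larger fitted response. A design is judged by its regret, the expected response that this patient loses because the regressions had to be estimated.

This problem was posed by \citet{ARP}, henceforth ARP; we follow the numbering of the arXiv version. Their main result, Theorem 4.6, concerns the allocation of \citet{Neyman}, which ignores the covariates and is proportional to the standard deviations. It states that this allocation minimizes the limit of $n$ times the regret, and that no design improves on it by more than $Cn^{-3/2+\eta}$. Related design problems are studied by \citet{Kato}, for adaptive experiments, and by \citet{Higbee}, for two-wave experiments under a Bayes criterion. These works do not address the second-order bound above, and we know of no proof of it other than that of ARP.

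ARP approximate the probability of a wrong decision separately at each covariate value. They condition on the design, and split the covariate space into a shrinking band around the decision boundary and its complement. The pieces are handled by the Berry--Esseen theorem for non-identical summands, the matrix Chernoff bound of \citet{Tropp}, Hoeffding's inequality and a large deviation bound for the errors. This is done for one covariate and then extended to several. In contrast, we integrate over the covariates first. What remains is one fixed function of the error in the regression coefficients, and a short geometric argument shows that its Lipschitz constant on a small ball is at most proportional to the radius. For such a function it is cheap to replace the least squares error by an i.i.d.\ average, and that average by a normal vector. None of the four tools just listed is needed, nor is the band.

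Both replacements have precedents. Our Lipschitz bound is a two-point version of the quadratic bound on the regret of plug-in rules under a margin condition; see \citet{AT} and \citet{LC}. The passage to a normal vector is the method of \citet{Lindeberg}, in the form where the normal summands already inserted smooth the test function \citep{Bergstrom,Bolthausen}. Its use for Lipschitz functions, at the cost of a logarithm, is known; see, e.g., \citet{DR}. We prove the version that we need.

We also settle how the constant $C$ depends on the design. ARP state their theorem with one constant for all designs, but the constants in their proof grow as an arm becomes small. A short additional argument gives a single constant in the situation that they discuss, where the optimal regret is of order $1/n$. An example shows that without this proviso the statement with a single constant is false.

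Section \ref{sec:problem} sets out the model, and Section \ref{sec:ideal} introduces the loss function and the ideal regret. The results for two treatments are in Section \ref{sec:two}, and the extension to $K$ treatments is in Section \ref{sec:K}. Section \ref{sec:discussion} contains some closing comments. The proofs are collected in the Appendix.

\section{Problem Statement}\label{sec:problem}

The covariate vector $\X$ takes values in $[0,1]^p$ and has a bounded density $f$. Write $\z=(1,\x^t)^t$ and $\Z=(1,\X^t)^t$. Under treatment $T_k$, $k=1,2$, the response is $Y=g_k(\X)+\ve$, where $g_k(\x)=\gamma_k^t\z$ and
\begin{equation}\label{eq:model}
E(\ve\mid\X,T_k)=0,\qquad E(\ve^2\mid\X,T_k)=\sigma_k^2>0,\qquad E(\ve^4\mid\X,T_k)\le\kappa<\infty .
\end{equation}
The law of $\ve$ may otherwise depend on $\X$ and $k$. The last condition weakens the assumption of ARP that a conditional moment generating function exists, which their proof uses uniformly in $\X$. Set $\gamma=\gamma_2-\gamma_1$ and $\Delta(\x)=\gamma^t\z$, and abbreviate $\Delta(\X)$ to $\Delta$. We assume $\gamma\ne0$, since otherwise every rule has zero regret.

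A design is a pair $\pi=(\pi_1,\pi_2)$ of nonnegative functions with $\pi_1+\pi_2=1$. The $n$ subjects are independent, and subject $i$ is assigned to arm $A_i=k$ with probability $\pi_k(\X_i)$. We always assume that $\nu_k:=E\pi_k(\X)>0$. Let $\widehat\gamma_k$ be the least squares estimator in arm $k$, and let $\widehat g_k(\x)=\widehat\gamma_k^t\z$. The estimated rule is $\widehat\delta(\x)=2$ if $\widehat g_2(\x)>\widehat g_1(\x)$, and $\widehat\delta(\x)=1$ otherwise. With $\X$ independent of the trial, the regret is
\[
R(\pi):=E\big[\max_k g_k(\X)-g_{\widehat\delta(\X)}(\X)\big].
\]
If the design matrix of an arm is singular, a case that ARP leave unspecified, we let a fair coin choose the treatment. This convention matters only in Theorem \ref{thm:main}(c).

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The letters $c,C$ denote positive constants that may change from line to line. They depend on the model, but not on $n$ or $\pi$. A constant $C_\nu$ may also depend on a lower bound $\nu>0$ for the $\nu_k$. Throughout, $n\ge2$.

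\section{The loss function and the ideal regret}\label{sec:ideal}

If $\gamma$ is estimated by $\gamma+e$, the average loss of a future patient is
\[
L(e):=E\big[\Delta\,\big(I\{\gamma^t\Z>0\}-I\{(\gamma+e)^t\Z>0\}\big)\big],\qquad e\in\mathbb{R}^{p+1}.
\]
This function is bounded, and it involves neither $n$ nor the design. Define
\[
M_k:=E[\pi_k(\X)\Z\Z^t],\qquad \Sigma:=\sigma_1^2M_1^{-1}+\sigma_2^2M_2^{-1},\qquad V(\x):=\z^t\Sigma\z ,
\]
and note that $Q:=M_1+M_2=E\Z\Z^t$ is the same for all designs. The first lemma says that thin slabs have small probability. It also shows that the inverses exist.

\begin{lemma}\label{lem:slab}
Let $B=8p\sup f$. Then $P(|v^t\Z|\le t)\le Bt/|v|$ for all $v\ne0$ and $t\ge0$. Moreover, $\|M_k^{-1}\|\le 8B^2/\nu_k^3$.
\end{lemma}

Two nearby rules disagree only on a thin slab, and there the treatments are almost equally good. This gives the estimate on which the paper rests.

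\begin{lemma}\label{lem:lip}
If $|e|,|e'|\le r:=|\gamma|/2$, then
\begin{equation}\label{eq:lip}
|L(e)-L(e')|\le C\,(|e|+|e'|)\,|e-e'|.
\end{equation}
\end{lemma}

The \emph{ideal regret} of ARP is the regret obtained when the estimation error has exactly its limiting normal law. With $N\sim N(0,\Sigma)$ and $\Phi$ the standard normal distribution function, it is
\begin{equation}\label{eq:ideal}
R_I(\pi):=EL(N/\sqrt n)=\int|\Delta(\x)|\,\Phi\Big(-\frac{\sqrt n\,|\Delta(\x)|}{\sqrt{V(\x)}}\Big)f(\x)\,d\x ,
\end{equation}
where the equality is Fubini's theorem. We use the second expression to compare designs. We use the first, together with the next lemma, to compare $R_I$ with $R$.

\begin{lemma}\label{lem:clt}
Let $h:\mathbb{R}^d\to\mathbb{R}$ satisfy $|h(s)-h(s')|\le(|s|+|s'|)|s-s'|$ for all $s,s'$. Let $\bar U$ be the average of i.i.d.\ vectors $U_1,\ldots,U_n$ with mean zero, invertible covariance matrix $\Sigma$ and finite fourth moment, and let $N\sim N(0,\Sigma)$. Then
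\[
|Eh(\bar U)-Eh(N/\sqrt n)|\le C\,n^{-3/2}\log n ,
\]
where here $C$ depends only on $d$ and on upper bounds for $E|U_1|^4$ and $\|\Sigma^{-1}\|$.
\end{lemma}

\section{The case of two treatments}\label{sec:two}

\subsection{Approximation of the regret and the optimal design}

Let $\pi^0$ be the Neyman allocation, $\pi^0_k(\x):=\sigma_k/(\sigma_1+\sigma_2)$. Completing a square shows that it minimizes $V$ at every point (ARP, Lemma 4.2).

\begin{lemma}\label{lem:square}
Every design satisfies $V(\x)\ge V^0(\x):=(\sigma_1+\sigma_2)^2\,\z^tQ^{-1}\z$ for all $\x$, with equality for $\pi^0$. Hence $R_I(\pi)\ge R_I(\pi^0)$.
\end{lemma}

The real work is to pass from $R_I$ to $R$. The next result sharpens Theorem 4.3 of ARP.

\begin{theorem}\label{thm:approx}
If $\nu_1,\nu_2\ge\nu$, then $|R(\pi)-R_I(\pi)|\le C_\nu\,n^{-3/2}\log n$.
\end{theorem}

We turn to the limit of $nR(\pi)$. If $\Delta$ is constant, the limit is zero by \eqref{eq:ideal} and Theorem \ref{thm:approx}. Otherwise, after relabeling the covariates, we can write $\x=(x_1,\y)$ and $\Delta(\x)=b\,(x_1-\theta(\y))$ with $b\ne0$. We set $f=0$ outside $[0,1]^p$.

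\begin{theorem}\label{thm:limit}
Suppose that for almost every $\y$ the function $f(\cdot,\y)$ has left and right limits at $\theta(\y)$, and let $\bar f(\y)$ be their average. Then
\[
\lim_{n\to\infty}nR(\pi)=\frac1{2|b|}\int_{[0,1]^{p-1}}V(\theta(\y),\y)\,\bar f(\y)\,d\y ,
\]
where for $p=1$ there is no $\y$ and no integration.
\end{theorem}

This is the formula in Theorems 4.4 and 4.5 of ARP when $f$ is continuous across the decision boundary, as their derivation requires. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Under model \eqref{eq:model}, the following hold for any number of covariates.
\begin{enumerate}
\item[(a)] Every design satisfies $\liminf_{n}n[R(\pi)-R(\pi^0)]\ge0$. In particular, $\pi^0$ minimizes $\lim_n nR(\pi)$ whenever the limits exist, as they do in Theorem \ref{thm:limit}.
\item[(b)] Every design with $\nu_1,\nu_2\ge\nu$ satisfies
\begin{equation}\label{eq:main}
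R(\pi)\ge R(\pi^0)-C_\nu\,\frac{\log n}{n^{3/2}} .
\end{equation}
\item[(c)] If $\liminf_n nR(\pi^0)>0$, then \eqref{eq:main} holds with a single constant $C$ for all designs with $\nu_1,\nu_2>0$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) follow at once from Lemma \ref{lem:square} and Theorem \ref{thm:approx}. Since $\log n\le n^\eta/\eta$, they contain what the argument of ARP gives for their Theorem 4.6. Part (c) supplies the uniformity in its statement. The reason for (c) is that a design with a very small arm has a regret much larger than $1/n$, and so cannot compete.

\subsection{An example}

The hypothesis of (c) says that the optimal regret is of order $1/n$, which ARP take for granted in the comments following their Theorems 4.4 and 4.6. By Theorem \ref{thm:limit}, it holds, for instance, if $f$ is continuous on the cube and positive at some interior point where $\Delta(\x)=0$. It cannot simply be omitted.

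\begin{proposition}\label{prop:example}
There is a model with $p=1$, a continuous density whose support is $[0,1]$, and centered exponential and normal errors, in which
\[
\inf_\pi R(\pi)\le R(\pi^0)-\frac{c}{n^{5/4}\log n}\qquad\text{for infinitely many }n .
\]
\end{proposition}

Part (c) also needs some convention for singular design matrices. If the default rule happened to be the best rule, then letting $\nu_1\to0$ with $n$ fixed would drive the regret to zero. Any fixed default rule with positive regret can replace our coin.

\section{$K$ Treatments and $p$ Covariates}\label{sec:K}

Suppose now that \eqref{eq:model} holds for $k=1,\ldots,K$, that $\sum_k\pi_k=1$, and that $\widehat\delta(\x)$ is the first index that maximizes $\widehat g_k(\x)$. The ideal regret is the regret when the errors $\widehat\gamma_k-\gamma_k$ are replaced by independent $N(0,\sigma_k^2M_k^{-1}/n)$ vectors. ARP compare it with the regret for $p=1$, by a further argument (their Theorem 5.1). Our proof carries over directly, for every $p$.

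\begin{theorem}\label{thm:K}
For any $K$ and $p$, if $\nu_1,\ldots,\nu_K\ge\nu$, then $|R(\pi)-R_I(\pi)|\le C_\nu\,n^{-3/2}\log n$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

The simplification comes from the order of integration. For a fixed patient the loss is a step function of the estimation error. One then needs a normal approximation of distribution functions, together with tail bounds that can be integrated over patients. The averaged loss is continuous near zero and of quadratic size. Outside the Lindeberg step, every error term is therefore bounded by the third moment of a sample mean, including the term for an ill-conditioned design matrix.

The logarithm enters only through a harmonic sum in Lemma \ref{lem:clt}. For globally Lipschitz functions the corresponding logarithm can be removed by Stein's method \citep{Raic}. We have not pursued this, since Theorem \ref{thm:main} already improves on the original rate.

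\section{Appendix: Proofs}

\subsubsection*{Proof of Lemma \ref{lem:slab}}
We may assume that $v=(v_0,\ldots,v_p)^t$ is a unit vector. If $|v_j|\ge1/(4p)$ for some $j\ge1$, integrating over $x_j$ first gives the bound $Bt$. Otherwise $|v_0|\ge3/4$, so $|v^t\z|\ge1/2$ on the cube and the probability is at most $2t\le Bt$. It follows that $v^tM_kv\ge t^2(\nu_k-Bt)$, and the choice $t=\nu_k/(2B)$ gives the second claim. \qed

\subsubsection*{Proof of Lemma \ref{lem:lip}}
The two rules disagree at $\x$ only if $-\Delta(\x)$ lies between $e^t\z$ and $(e')^t\z$. In that case
\[
|\Delta(\x)|\le C(|e|+|e'|)\qquad\text{and}\qquad|(\gamma+e)^t\z|\le C|e-e'| .
\]
The first inequality bounds the integrand of $L(e)-L(e')$. Since $|\gamma+e|\ge r$, Lemma \ref{lem:slab} shows that the second holds with probability at most $C|e-e'|$. \qed

\subsubsection*{Proof of Lemma \ref{lem:clt}}
Replace $U_i$ by $\Sigma^{-1/2}U_i$, and $h(s)$ by $n^2h(\Sigma^{1/2}s/n)/\|\Sigma\|$, which satisfies the same hypothesis. It then suffices to show, for $\Sigma=I$ and $S_m=U_1+\cdots+U_m$, that
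\[
|Eh(S_n)-Eh(\sqrt n\,N)|\le C\sqrt n\log n .
\]
Let $h_j(s)=Eh(s+\sqrt j\,N)$, and let $\varphi$ be the density of $N$. For $j\ge1$, differentiating the normal kernel and using $\int D^3\varphi=0$ gives
\[
\|D^3h_j(s)\|=j^{-3/2}\Big\|\int[h(s+\sqrt j\,y)-h(s)]\,D^3\varphi(y)\,dy\Big\|\le C\,\frac{|s|+\sqrt j}{j}.
\]
Take $N$ independent of the $U_i$. Since $Eh_j(s+N)=h_{j+1}(s)$, we have the telescoping sum
\[
Eh(S_n)-Eh(\sqrt n\,N)=\sum_{j=0}^{n-1}E\big[h_j(S_{n-j-1}+U_{n-j})-h_j(S_{n-j-1}+N)\big].
\]
Note that $E|S_m|\le\sqrt{dn}$ for $m\le n$. The term $j=0$ is thus at most $C\sqrt n$ in absolute value, by the hypothesis on $h$. For $j\ge1$, expand $h_j$ to second order about $S_{n-j-1}$. The Taylor polynomials cancel in expectation, because $U_{n-j}$ and $N$ are independent of $S_{n-j-1}$ and have the same first two moments. With $W=U_{n-j}$ or $W=N$, each remainder contributes at most
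\[
\frac Cj\,E\big[(|S_{n-j-1}|+|W|+\sqrt j)\,|W|^3\big]\le\frac{C\sqrt n}{j}.
\]
Summing over $j$ completes the proof. \qed

\subsubsection*{Proof of Lemma \ref{lem:square}}
Let $a=(\sigma_1+\sigma_2)Q^{-1}\z$. Expanding the right-hand side below and using $M_1+M_2=Q$, we find
\[
V(\x)-V^0(\x)=\sum_{k=1}^2(\sigma_k\z-M_ka)^tM_k^{-1}(\sigma_k\z-M_ka)\ge0 .
\]
Under $\pi^0$ we have $M_ka=\sigma_k\z$, so equality holds. Finally, the integrand in \eqref{eq:ideal} increases with $V(\x)$. \qed

\subsubsection*{Proof of Theorem \ref{thm:approx}}
Let $\ell(e)$ be the value of $L$ at the point of the ball $\{|e|\le r\}$ nearest to $e$. Projection onto the ball increases neither norms nor distances, so $\ell$ satisfies \eqref{eq:lip} for all $e,e'$. As $L$ is bounded and equals $\ell$ on the ball, $|L(e)-\ell(e)|\le C|e|^3$. Since $\|\Sigma\|\le C_\nu$ by Lemma \ref{lem:slab},
\begin{equation}\label{eq:one}
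|R_I(\pi)-E\ell(N/\sqrt n)|\le C_\nu n^{-3/2}.
\end{equation}

Next we linearize the estimator. Let
\[
u_k=\frac1n\sum_{i:A_i=k}M_k^{-1}\Z_i\ve_i,\qquad H_k=I-\frac1n\sum_{i:A_i=k}M_k^{-1}\Z_i\Z_i^t,\qquad \rho=\sum_k\big(|u_k|+\|H_k\|\big).
\]
Each entry of $u_k$ and $H_k$ is an average of $n$ centered i.i.d.\ variables with fourth moment at most $C_\nu$. Expanding its fourth power gives $E\rho^4\le C_\nu n^{-2}$, and hence $E\rho^3\le C_\nu n^{-3/2}$.

Let $\Lambda$ be the regret given the trial data, so that $R(\pi)=E\Lambda$. We claim that always
\[
|\Lambda-\ell(u_2-u_1)|\le C\rho^3 .
\]
If $\rho>\min(1,r)/2$, this holds because $\Lambda$ and $\ell$ are bounded. Otherwise each $I-H_k$ is invertible, so the least squares estimators exist. Their errors $e_k=\widehat\gamma_k-\gamma_k$ satisfy the normal equations $e_k=u_k+H_ke_k$. Thus $|e_k|\le2|u_k|$, which gives $|e_2-e_1|\le2\rho\le r$ and $|e_k-u_k|\le2\rho^2$. So $\Lambda=\ell(e_2-e_1)$, and the claim follows from \eqref{eq:lip}. Taking expectations,
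\begin{equation}\label{eq:two}
|R(\pi)-E\ell(u_2-u_1)|\le C_\nu n^{-3/2}.
\end{equation}

Finally, $u_2-u_1$ is the average of the i.i.d.\ vectors $U_i=(-1)^{A_i}M_{A_i}^{-1}\Z_i\ve_i$. They have mean zero, covariance matrix $\Sigma$ and $E|U_i|^4\le C_\nu$. Also $\|\Sigma^{-1}\|\le\|M_1\|/\sigma_1^2\le C$. Lemma \ref{lem:clt}, applied to a constant multiple of $\ell$, gives $|E\ell(u_2-u_1)-E\ell(N/\sqrt n)|\le C_\nu n^{-3/2}\log n$. Combine this with \eqref{eq:one} and \eqref{eq:two}. \qed

\subsubsection*{Proof of Theorem \ref{thm:limit}}
By Theorem \ref{thm:approx} we may replace $R$ by $R_I$. The substitution $u=\sqrt n\,\Delta(\x)$ in \eqref{eq:ideal} gives
\[
nR_I(\pi)=\frac1{|b|}\int_{[0,1]^{p-1}}\int_{\mathbb{R}}|u|\,\Phi\Big(-\frac{|u|}{\sqrt{V(\x_n)}}\Big)f(\x_n)\,du\,d\y,\qquad \x_n=\Big(\theta(\y)+\frac u{b\sqrt n},\ \y\Big).
\]
Both $f$ and $V$ are bounded on the cube, so dominated convergence applies. It remains to use $\int_0^\infty u\,\Phi(-u/\sqrt V)\,du=V/4$ on each half-line. \qed

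\subsubsection*{Proof of Theorem \ref{thm:main}(a) and (b)}
Apply Theorem \ref{thm:approx} to $\pi$ and to $\pi^0$, and then Lemma \ref{lem:square}:
\[
R(\pi)-R(\pi^0)\ge R_I(\pi)-R_I(\pi^0)-C_\nu n^{-3/2}\log n\ge-C_\nu n^{-3/2}\log n .
\]
This is (b). Taking $\nu=\min(\nu_1,\nu_2)$ and multiplying by $n$ gives (a). \qed

\subsubsection*{Proof of Theorem \ref{thm:main}(c)}
Let $m(t)=E[|\Delta|\,I\{|\Delta|\le t\}]$. This function is nondecreasing, and $m(t)\le Ct^2$ by Lemma \ref{lem:slab}. Let $\xi\sim N(0,\max_{[0,1]^p}V^0)$. By \eqref{eq:ideal}, for every $a\ge0$,
\[
nR_I(\pi^0)\le nE\,m(|\xi|/\sqrt n)\le n\,m(a/\sqrt n)+C\,E[\xi^2I\{|\xi|>a\}].
\]
Recall that $n|R(\pi^0)-R_I(\pi^0)|\to0$. Taking $a=0$ gives $R(\pi^0)\le C_0/n$ for a constant $C_0$. Taking $a$ large and using the hypothesis gives $m(a/\sqrt n)\ge c/n$ for all large $n$. By monotonicity, $m(t)\ge c\min(t^2,1)$ for all $t>0$.

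Now take any design, with $\nu_1\le\nu_2$, say, and let $n_1$ be the size of arm 1. Condition on all $\X_i$ and $A_i$, and suppose that both estimators exist. For fixed $\x$, the error $W=\widehat g_2(\x)-\widehat g_1(\x)-\Delta(\x)$ is a sum $\sum_iw_i\ve_i$ of independent centered terms. The weights in arm 1 add up to $-1$, because the regression has an intercept. Hence
\[
s^2:=EW^2\ge\sigma_1^2/n_1,\qquad EW^4\le3s^4+\kappa\sum_iw_i^4\le Cs^4 .
\]
We now use the standard Paley--Zygmund argument. H\"older's inequality gives $E|W|\ge s^3/(EW^4)^{1/2}\ge4c_0s$ for a constant $c_0>0$. Since $EW=0$, the Cauchy--Schwarz inequality gives, for either sign,
\[
2c_0s\le E\max(\pm W,0)\le c_0s+s\,P(\pm W>c_0s)^{1/2}.
\]
So the wrong treatment is chosen with probability at least $c_0^2$ wherever $0<|\Delta(\x)|\le c_0\sigma_1/\sqrt{n_1}$. The conditional regret is therefore at least $c_0^2\,m(c_0\sigma_1/\sqrt{n_1})$. If an estimator does not exist, the conditional regret is $E|\Delta|/2$. In both cases it is at least $c_1/(1+n_1)$ for a constant $c_1>0$, and Jensen's inequality yields
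\[
R(\pi)\ge\frac{c_1}{1+n\nu_1}.
\]
Put $\nu=c_1/(2C_0)$. If $\nu_1<\nu$ and $n\ge1/\nu$, then $R(\pi)\ge C_0/n\ge R(\pi^0)$. If $\nu_1\ge\nu$, part (b) applies with this fixed $\nu$. The finitely many $n<1/\nu$ are covered by enlarging the constant. \qed

\subsubsection*{Proof of Proposition \ref{prop:example}}
This proof is not used elsewhere in the paper. Let $g_1=0$ and $g_2(x)=x-1/2$. The errors are independent of $X$, centered standard exponential under $T_1$ and standard normal under $T_2$. For $j\ge1$ put $r_j=2^{-(3/5)100^j}$ and $J_j=[1/2+r_j,\,1/2+2r_j]$. On $[1/4,3/4]$, let $f(x)$ be $e^{-1/|x-1/2|}$ plus a triangular bump of height $1/j$ over each $J_j$. Extend $f$ to a continuous density on $[0,1]$ that has mean $1/2$ and is positive for $x\ne1/2$.

Take $n=2^{100^j}$ with $j$ large, so that $r_j=n^{-3/5}$, $r_{j-1}=n^{-3/500}$ and $r_{j+1}=n^{-60}$. Then $a:=\int_{J_j}\Delta f\ge n^{-6/5}/(2j)$. On $J_j$ we have $\sqrt n\,|\Delta|\le2n^{-1/10}$, so \eqref{eq:ideal} and Theorem \ref{thm:approx} give
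\begin{equation}\label{eq:ex}
R(\pi^0)\ge a\,(1/2-Cn^{-1/10})-Cn^{-3/2}\log n .
\end{equation}

Now let $\mu=n^{1/10}$ and $\pi_1\equiv\mu/n$. By Bernstein's inequality, outside an event of probability $O(n^{-2})$, the arms have sizes $(1+o(1))\mu$ and $(1+o(1))n$, and in each arm the covariates have sample mean $1/2+o(1)$ and sample variance $Var(X)+o(1)$. Condition on such covariates and allocations. Then $\widehat g_2(x)-g_2(x)$ is centered normal with variance $O(1/n)$. The formula for simple linear regression gives $\widehat g_1(x)=\sum_{i:A_i=1}w_i\ve_i$, where $w_i=O(1/\mu)$ on $[0,1]$ and $w_i=(1+o(1))/\mu$ on $J_j$, uniformly in $i$ and $x$.

Points outside $J_j$ contribute $O(n^{-2})$ to the regret. Indeed, those with $|\Delta(x)|<r_{j-1}$ have total probability $O(n^{-2})$. At the others, Markov's inequality bounds the error probability by $O((\sqrt\mu\,r_{j-1})^{-q})$ for every even $q$, and $\sqrt\mu\,r_{j-1}=n^{11/250}$.

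At $x\in J_j$, an error requires $W:=\sqrt\mu\,[\widehat g_1(x)-\widehat g_2(x)+g_2(x)]>0$. Put $b_i=\sqrt\mu\,w_i$. The characteristic function $\psi$ of $W$ satisfies, with $0\le\tau=O(\mu/n)$,
\[
\operatorname{Im}\psi(t)=-e^{-\tau t^2}\prod_i(1+b_i^2t^2)^{-1/2}\,\sin\Big(\sum_i[b_it-\arctan(b_it)]\Big).
\]
Hence $\sqrt\mu\operatorname{Im}\psi(t)/t$ tends to $-t^2e^{-t^2/2}/3$, and for large $j$ its absolute value is at most $Ct^2(1+t^2/16)^{-2}$. For a continuous law, the inversion formula of \citet{GP} reads
\[
P(W>0)=\frac12+\frac1\pi\int_0^\infty\frac{\operatorname{Im}\psi(t)}{t}\,dt .
\]
By dominated convergence, $P(W>0)\le1/2-c/\sqrt\mu$ for large $j$, uniformly in $x\in J_j$ and in the conditioning. Thus $R(\pi)\le a\,(1/2-cn^{-1/20})+Cn^{-2}$. Comparison with \eqref{eq:ex} gives $R(\pi^0)-R(\pi)\ge cn^{-5/4}/j$ for large $j$, and $j\le\log n$. \qed

\subsubsection*{Proof of Theorem \ref{thm:K}}
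For $e=(e_1,\ldots,e_K)$, let $L(e)$ be the average loss of the rule that maximizes $(\gamma_k+e_k)^t\z$. If all $\gamma_k$ coincide, both regrets vanish. Otherwise let $4r$ be the smallest nonzero value of $|\gamma_k-\gamma_l|$, and let $|e|,|e'|\le r$. If the rules for $e$ and $e'$ choose $k$ and $l$ at $\x$, their losses there differ by $|g_k(\x)-g_l(\x)|$, and
\[
(\gamma_k-\gamma_l+e_k-e_l)^t\z\ \ge\ 0\ \ge\ (\gamma_k-\gamma_l+e'_k-e'_l)^t\z .
\]
This is the situation in the proof of Lemma \ref{lem:lip}, with $\gamma_k-\gamma_l$ in place of $\gamma$. Summing over the pairs with $\gamma_k\ne\gamma_l$ gives \eqref{eq:lip}.

The proof of Theorem \ref{thm:approx} now applies with $(e_1,\ldots,e_K)$ and $(u_1,\ldots,u_K)$ in place of $e_2-e_1$ and $u_2-u_1$. The vector $U_i$ has $M_k^{-1}\Z_i\ve_i$ in block $k=A_i$ and zeros elsewhere. Its covariance matrix is block diagonal with blocks $\sigma_k^2M_k^{-1}$, as the definition of $R_I$ requires, and the inverse of this matrix has norm at most $C$. \qed

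\end{document}
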